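\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Large Deviations for Multiscale Diffusions in the Weak Noise Regime: the General Case and the Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusions with noise of intensity $\e$ and coefficients that oscillate on a scale $\delta\gg\e$. Dupuis and Spiliopoulos conjectured that their Laplace principle for this regime holds in every dimension when the coefficients also depend on the slow variable. We prove the conjecture with Lipschitz continuity weakened to uniform continuity, and we extend it to stationary ergodic media. We also determine the error in the periodic case. For Lipschitz path functionals, and coefficients that are Lipschitz in the slow variable and have smoothness $\alpha\in(0,2]$ in the fast one, the error is at most a constant times $(\e/\delta)^{2\alpha/(2+\alpha)}+\delta^{1/2}$. For each $\alpha$, a single example attains this order for all $0<\e\le\delta\le1$. The main tool is a nonasymptotic Freidlin--Wentzell estimate that requires no structure of the medium.
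\end{abstract}
\maketitle

\section{Introduction}

This paper completes the large deviations theory of a standard multiscale model in the regime where the noise is weakest, and finds how accurate that theory is before the limit is taken. The model is the $d$-dimensional equation
\begin{equation}\label{sde}
dX^\e_t=\Big[\frac\e\delta\, b\Big(X^\e_t,\frac{X^\e_t}\delta\Big)+c\Big(X^\e_t,\frac{X^\e_t}\delta\Big)\Big]dt+\sqrt\e\,\sigma\Big(X^\e_t,\frac{X^\e_t}\delta\Big)dW_t,\qquad X^\e_0=x_0,
\end{equation}
for $t\in[0,1]$, with $W$ a $d$-dimensional Wiener process and $\delta=\delta(\e)\to0$. As in \cite{DS}, Regimes 1, 2 and 3 are the cases in which $\gamma\doteq\e/\delta$ tends to infinity, to a positive number, and to zero. For a functional $h$ of the path, put
\[
F^\e(h)\doteq-\e\ln\E\exp\{-h(X^\e)/\e\}.
\]
The Laplace principle with rate function $S$ states that $S$ has compact level sets and that $F^\e(h)\to\inf(S+h)$ for all bounded continuous $h$. It is equivalent to the large deviations principle.

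Freidlin and Sowers \cite{FS} treated periodic coefficients that do not depend on the slow variable $x$. Dupuis and Spiliopoulos \cite[Theorem 2.9]{DS} allowed Lipschitz coefficients that depend on $x$, and described the rate function in each regime through occupation measures. In Regime 3 their theorem requires that $d=1$ or that $c$ and $\sigma$ be independent of $x$. They conjectured that this restriction can be removed \cite[Remark 2.10]{DS}. The obstacle is that the limiting fast motion is an ordinary differential equation, which can have many invariant measures.

We prove the conjecture in Theorem \ref{T:ldp}, which needs neither Lipschitz continuity nor periodicity. Under the hypotheses of \cite{DS} on the coefficients, but without the restriction above, we obtain the stronger statement
\begin{equation}\label{intro}
\big|F^\e(h)-\inf(S+h)\big|\le C\big[(\e/\delta)^{2/3}+\delta^{1/2}\big],\qquad 0<\e\le\delta\le1,
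\end{equation}
for all Lipschitz $h$. For smoothness $\alpha\in(0,2]$ in the fast variable, $2/3$ becomes $2\alpha/(2+\alpha)$ (Theorem \ref{T:rate}). All these exponents are optimal (Theorem \ref{T:sharp}).

We do not average the fast motion. Instead we compare the diffusion with its own Freidlin--Wentzell action at fixed $\e$ and $\delta$ (Theorem \ref{T:comp}). In one direction a linear feedback holds the process within a small fraction of a period of a given path. In the other, a recursion through midpoints of minimizers turns a controlled diffusion into a nearby absolutely continuous path whose expected cost is almost no larger. What remains is a deterministic homogenization problem.

When $h$ depends only on the terminal point, $F^\e(h)$ is a value of the solution of a viscous Hamilton--Jacobi equation. Its convergence is then a question of homogenization with vanishing viscosity, which is well understood qualitatively; see \cite{HI,CCM}, and \cite{FK,BCG} for applications to large deviations. The closest quantitative result is due to Liu, Wang and Zhang \cite{LWZ}. In our notation they prove the optimal bound $C(\e/\delta+\delta)$ for terminal costs, constant isotropic noise, and $C^2$ Tonelli Hamiltonians with no slow variable. They also separate the viscosity error from the homogenization error. Their Hamiltonians need not be quadratic, as ours are. For the model \eqref{sde}, we add path functionals, variable diffusion matrices, slow variables and rough coefficients.

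Our results also bear on two questions in \cite[Remark 1.3(iii),(iv)]{LWZ}. One is whether their rate survives below $C^2$ regularity. For our Hamiltonians it holds in $C^{1,1}$ and fails in $C^{1,\theta}$ for every $\theta<1$. The other is whether the rate with slow variables, which is $\delta^{1/2}$ for first order equations by Han and Jang \cite{HJ}, is attained by a strictly convex Hamiltonian. We give such a Hamiltonian, Lipschitz in the slow variable (Remark \ref{R:HJ}). Among other related works, \cite{BZ} studies a class of slow-fast systems whose fast motion has small noise, and \cite{Sp,KRV} study random media in the scalings of Regimes 1 and 2.

Several ingredients are borrowed. One-sided viscosity estimates from semiconcavity are classical; see \cite{CS} for semiconcavity and \cite{CD} for recent sharp rates. The curve cutting in Lemma \ref{L:cell} is due to Burago \cite{Bu} and was brought to homogenization by Tran and Yu \cite{TY}. Combining it with frozen slow variables is the method of \cite{HJ}. The ergodic case of that lemma follows \cite{So,RT}, and Lemma \ref{L:ident} uses the duality between closed measures and subsolutions \cite{Ma,FaS}. We prove the versions that we need.

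Section \ref{S:main} states the results and Section \ref{S:prelim} collects basic estimates. Sections \ref{S:lower} and \ref{S:upper} prove the lower and upper bounds in the comparison theorem. Section \ref{S:hom} passes to the limit in the action and identifies the rate function. Section \ref{S:ex} contains the examples.

\section{Preliminaries and main results}\label{S:main}

We write $\|\cdot\|$ for the supremum norm on $\mathcal C([0,1];\R^d)$, and Lipschitz continuity of $h$ refers to this norm. The norm of $L^2(0,1)$ is $\|\cdot\|_2$. Let $\cH$ be the set of absolutely continuous $\phi$ with $\phi_0=x_0$ and $\|\dot\phi\|_2<\infty$. All action functionals are $+\infty$ outside $\cH$. Put $a=\sigma\sigma^T$.

\begin{condition}\label{C:basic}
The function $b$ is Borel measurable, and $c$ and $\sigma$ are uniformly continuous on $\R^d\times\R^d$. For some $K\ge1$ we have $|b|,|c|\le K$ and $K^{-1}\mathrm{Id}\le a\le K\,\mathrm{Id}$.
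\end{condition}

Under this condition \eqref{sde} has a weak solution that is unique in law \cite{SV}.

\begin{condition}\label{C:medium}
One of the following holds.
\begin{itemize}
\item[(P)] The functions $c(x,y)$ and $\sigma(x,y)$ are $\Z^d$-periodic in $y$.
\item[(E)] The coefficients depend measurably on an environment $\zeta$, taken from a probability space with a measurable, measure preserving, ergodic action $(\vartheta_y)_{y\in\R^d}$. They satisfy $(c,\sigma)(x,y,\zeta)=(c,\sigma)(x,0,\vartheta_y\zeta)$, and Condition \ref{C:basic} holds uniformly in $\zeta$.
\end{itemize}
\end{condition}

Under (E) the environment is held fixed in $F^\e(h)$. The next condition is used only for error bounds.

\begin{condition}\label{C:alpha}
For some $\alpha\in(0,2]$, both $f=c$ and $f=a$ satisfy
\[
|f(x,y)-f(x',y)|\le K|x-x'|,\qquad |f(x,y+z)+f(x,y-z)-2f(x,y)|\le K|z|^\alpha .
\]
We then write $\kappa\doteq2\alpha/(2+\alpha)\in(0,1]$.
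\end{condition}

This covers $C^{0,\alpha}$ dependence on $y$ if $\alpha\le1$, and $C^{1,\alpha-1}$ dependence if $\alpha>1$. The assumptions of \cite{DS} imply Condition \ref{C:basic}, (P), and Condition \ref{C:alpha} with $\alpha=1$. We recall the rate function proposed there.

\begin{definition}\label{D:viable}
Assume (P) and let $\lambda(x,y,z)=c(x,y)+\sigma(x,y)z$. Let $\phi$ be a continuous path, and let $\mathrm P$ be a probability measure on $\R^d\times\T^d\times[0,1]$ whose last marginal is Lebesgue measure and for which $\int|z|^2d\mathrm P<\infty$. The pair $(\phi,\mathrm P)$ is \emph{viable} if, for all $t\in[0,1]$ and $f\in C^1(\T^d)$,
\[
\phi_t=x_0+\int_{\{s\le t\}}\lambda(\phi_s,y,z)\,\mathrm P(dz\,dy\,ds),\qquad
\int_{\{s\le t\}}\lambda(\phi_s,y,z)\cdot\nabla f(y)\,\mathrm P(dz\,dy\,ds)=0 .
\]
Set $S^3(\phi)\doteq\inf\{\frac12\int|z|^2d\mathrm P:(\phi,\mathrm P)\text{ is viable}\}$.
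\end{definition}

Our description of the rate function uses
\[
\ell(x,y,v)\doteq\tfrac12\big\langle v-c(x,y),\,a^{-1}(x,y)(v-c(x,y))\big\rangle
\]
and
\begin{equation}\label{L}
L(x,\beta)\doteq\lim_{T\to\infty}\frac1T\inf\Big\{\int_0^T\ell(x,Y_s,\dot Y_s)\,ds:\ Y_0=0,\ Y_T=T\beta\Big\}.
\end{equation}

\begin{theorem}\label{T:ldp}
Assume Conditions \ref{C:basic} and \ref{C:medium}, and let $\delta\to0$ and $\e/\delta\to0$. The limit \eqref{L} exists, and $\{X^\e\}$ satisfies the Laplace principle with rate function
\[
S(\phi)=\int_0^1L(\phi_t,\dot\phi_t)\,dt,\qquad\phi\in\cH .
\]
Under {\rm(P)} we have $S=S^3$. Under {\rm(E)} the assertions hold for almost every $\zeta$, and $L$ is deterministic.
\end{theorem}

From now on $C$ denotes a constant that depends only on $d$ and $K$ and may change from line to line. Lipschitz functionals need not be bounded.

\begin{theorem}\label{T:rate}
Assume Condition \ref{C:basic}, {\rm(P)} and Condition \ref{C:alpha}. For all $0<\e\le\delta\le1$ and all $K$-Lipschitz $h$,
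\[
\big|F^\e(h)-\inf(S^3+h)\big|\le C\big[(\e/\delta)^{\kappa}+\delta^{1/2}\big].
\]
If $c$ and $\sigma$ do not depend on $x$ and $h(\phi)$ depends only on $\phi_1$, then $\delta^{1/2}$ can be replaced by $\delta$.
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $\alpha\in(0,2]$, $b=0$, $\sigma=\mathrm{Id}$ and $x_0=0$. In dimension $4$ there are a periodic drift $c=c(y)$ satisfying Conditions \ref{C:basic} and \ref{C:alpha}, a Lipschitz functional $h$, and $c_0>0$ such that
\[
F^\e(h)-\inf(S^3+h)\ge c_0\big[(\e/\delta)^{\kappa}+\delta^{1/2}\big]\qquad\text{for all }0<\e\le\delta\le1 .
\]
In dimension $2$ there are such a drift and a linear terminal cost for which this holds with $\delta$ in place of $\delta^{1/2}$.
\end{theorem}

All three theorems rest on the following estimate, in which there is no scale $\delta$. Let $B$ and $\Sigma$ be Borel functions on $\R^d$, with $\Sigma$ a square matrix, such that
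\begin{equation}\label{ell}
|B|\le 2K,\qquad K^{-1}\mathrm{Id}\le A\doteq\Sigma\Sigma^T\le K\,\mathrm{Id}.
\end{equation}
Define the Lagrangian, the action and the second modulus of smoothness by
\begin{gather*}
G(x,v)\doteq\tfrac12\big\langle v-B(x),A^{-1}(x)(v-B(x))\big\rangle,\qquad I(\phi)\doteq\int_0^1G(\phi_t,\dot\phi_t)\,dt,\\
\omega(r)\doteq\max_{f\in\{B,A\}}\ \sup_{x\in\R^d,\,|z|\le r}|f(x+z)+f(x-z)-2f(x)| .
\end{gather*}

\begin{theorem}\label{T:comp}
Let $0<\e\le1$ and let $X$ be any weak solution of $dX_t=B(X_t)dt+\sqrt\e\,\Sigma(X_t)dW_t$, $X_0=x_0$. For every $K$-Lipschitz $h$ and every $r>0$,
\[
\Big|-\e\ln\E e^{-h(X)/\e}-\inf(I+h)\Big|\le C\Big[\omega(r)+\frac{\e^2}{r^2}+\e^{1/3}\Big].
\]
If $h(\phi)$ depends only on $\phi_1$, then $\e^{1/3}$ can be replaced by $\e^{1/2}$.
\end{theorem}

We do not claim that the term $\e^{1/3}$ is sharp. It is dominated by the sharp terms of Theorem \ref{T:rate}.

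\begin{remark}
Under the assumptions of \cite{DS}, let $S^2_\gamma$ be their rate function for Regime 2 with $\e/\delta=\gamma\le1$. Letting $\delta\to0$ in \eqref{intro} gives $|\inf(S^2_\gamma+h)-\inf(S^3+h)|\le C\gamma^{2/3}$ for bounded $K$-Lipschitz $h$. This quantifies the observation in \cite{DS} that Regime 3 is formally Regime 2 with $\gamma=0$.
\end{remark}

\begin{remark}
Continuity cannot simply be dropped from Theorem \ref{T:ldp}. Take $d=2$, $x_0=0$, $b=0$, $\sigma=\mathrm{Id}$ and $c(y)=(1_{\Z}(y_2),0)$. Then $X^\e=\sqrt\e W$, although $S^3$ vanishes at the path $\phi_t=(t,0)$.
\end{remark}

\section{Action functionals and the controlled process}\label{S:prelim}

Sections \ref{S:prelim}--\ref{S:upper} take place in the setting of Theorem \ref{T:comp}. We write $F=-\e\ln\E e^{-h(X)/\e}$, and normalize $h$ to vanish at the constant path $x_0$.

\subsection{Deterministic estimates}
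By \eqref{ell},
\begin{equation}\label{growth}
\max\{0,\,C^{-1}|v|^2-C\}\le G(x,v)\le C(1+|v|^2).
\end{equation}
Since $|h(\phi)|\le K\|\dot\phi\|_2$, it follows that $|\inf(I+h)|\le C$ and that the infimum may be restricted to $\|\dot\phi\|_2\le C$. The same holds for any integrand that satisfies \eqref{growth}. Changing $B$ and $A$ by at most $\eta$, within the class \eqref{ell}, changes $G(x,v)$ by at most $C\eta(1+|v|^2)$. It therefore changes $\inf(I+h)$ by at most $C\eta$.

For $|\theta|\le1/2$ we have $|(1-\theta)G(x,v/(1-\theta))-G(x,v)|\le C|\theta|(1+|v|^2)$. Hence a path of duration $t$ and action $J$, reparametrized linearly to have duration $(1-\theta)t$, has action at most
\begin{equation}\label{time}
J+C|\theta|(J+t).
\end{equation}
Let $D_G(t;x,y)$ be the infimum of $\int_0^tG(\psi,\dot\psi)\,ds$ over paths from $x$ to $y$. The straight path gives $D_G(t;x,y)\le C(t+|y-x|^2/t)$.

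\begin{lemma}\label{L:glue}
Suppose that finitely many arcs, of total duration $t$ and total action $J$, can be joined into a curve from $x$ to $y$ by adding line segments of total length at most $R$. Then
\[
D_G(t;x,y)\le J+C\big(R\sqrt{1+J/t}+R^2/t\big).
\]
In particular, with $R=|x-x'|+|y-y'|$,
\begin{equation}\label{Dlip}
|D_G(t;x,y)-D_G(t;x',y')|\le C\big(R(1+|y-x|/t)+R^2/t\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the total length equals $R>0$. Run the arcs in total time $(1-\theta)t$, and the segments at constant speed in total time $\theta t$. By \eqref{growth} and \eqref{time}, the action is at most $J+C\theta(J+t)+CR^2/(\theta t)$. Choose $\theta=\min\{1/2,\,R/\sqrt{t(J+t)}\}$. For \eqref{Dlip}, apply this to one nearly minimizing arc.
\end{proof}

By \eqref{time} and \eqref{Dlip}, $D_G$ is locally Lipschitz on $(0,\infty)\times\R^{2d}$, uniformly over the class \eqref{ell}.

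\subsection{The variational representation}
We work on the canonical space of $X$, with law $\PP$. The variable $\|X-x_0\|$ has Gaussian tails. With $\mathcal R$ denoting relative entropy, we therefore have
\begin{equation}\label{gibbs}
F=\min_{\Q:\ \mathcal R(\Q|\PP)<\infty}\big\{\e\mathcal R(\Q|\PP)+\E_\Q h(X)\big\}.
\end{equation}
Indeed, the expression in braces equals $F+\e\mathcal R(\Q|\Q^*)$, where $d\Q^*/d\PP=e^{(F-h(X))/\e}$.

We use Girsanov's theorem under a finite entropy condition \cite{Le}. It states that if $\mathcal R(\Q|\PP)<\infty$, then there is a progressively measurable $w$ such that $\bar W=W-\int_0^\cdot w\,dt$ is a $\Q$-Wiener process and $\frac12\E_\Q\|w\|_2^2\le\mathcal R(\Q|\PP)$. Apply it to $\Q^*$ and put $v=B(X)+\sqrt\e\,\Sigma(X)w$. Then
\begin{equation}\label{controlled}
X_t=x_0+\int_0^tv_s\,ds+N_t,\qquad N_t\doteq\sqrt\e\int_0^t\Sigma(X_s)\,d\bar W_s,
\end{equation}
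and, since $G(X,v)=\e|w|^2/2$,
\begin{equation}\label{repr}
F\ge V+\E_{\Q^*}h(X),\qquad V\doteq\E_{\Q^*}\int_0^1G(X_t,v_t)\,dt .
\end{equation}
Doob's inequality gives $\E_{\Q^*}\|N\|^2\le C\e$, so $F\ge V-C(1+\sqrt V)$. Taking $\Q=\PP$ in \eqref{gibbs} gives $F\le C$. Hence
\begin{equation}\label{apriori}
|F|\le C,\qquad V\le C,\qquad\E_{\Q^*}\|v\|_2^2\le C .
\end{equation}

\subsection{Smoothing the Lagrangian}
Fix $r>0$ and set
\[
\eta\doteq\omega(r)+\e^2/r^2,\qquad\Lambda\doteq\eta/\e .
\]
Both $F$ and $\inf(I+h)$ are bounded by $C$. We may thus assume that $\eta$ is smaller than a constant that depends only on $d$ and $K$.

Convolve $B$ and $A$ with $r^{-d}\varrho(\cdot/r)$, where $\varrho$ is a fixed smooth even probability density supported in the unit ball. The resulting $\tilde B$ and $\tilde A$ satisfy \eqref{ell}. The kernel and its Hessian are even, and the Hessian has integral zero. So for $f\in\{B,A\}$ we have everywhere
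\[
|\tilde f-f|\le\omega(r)\le\eta,\qquad|\nabla^2\tilde f|\le C\omega(r)/r^2\le C\Lambda^2 .
\]
Landau's inequality $\sup|\nabla\tilde f|^2\le C\sup|\tilde f|\,\sup|\nabla^2\tilde f|$ then gives $|\nabla\tilde f|\le C\Lambda$. The Lagrangian $\tilde G$ built from $\tilde B$ and $\tilde A$ satisfies
\begin{equation}\label{GG}
|\tilde G-G|\le C\eta(1+|v|^2),\qquad|\nabla_x\tilde G|\le C\Lambda(1+|v|^2).
\end{equation}
Moreover $|\nabla_v^2\tilde G|\le C$, $|\nabla_x\nabla_v\tilde G|\le C\Lambda(1+|v|)$ and $|\nabla_x^2\tilde G|\le C\Lambda^2(1+|v|)^2$. Expanding first in $v$ and then in $x$, we get for all $z,q\in\R^d$
\begin{equation}\label{taylor}
\tilde G(x+z,v+q)\le\tilde G(x,v)+\nabla_x\tilde G(x,v)\cdot z+\nabla_v\tilde G(x,v)\cdot q+C\big(|q|^2+\Lambda^2(1+|v|)^2|z|^2\big).
\end{equation}
Only the cost has been smoothed. The process keeps its original coefficients.

\section{Laplace principle lower bound at the prelimit level}\label{S:lower}

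In this section $\E$ means $\E_{\Q^*}$ and $D=D_{\tilde G}$. The Lagrangian $\tilde G$ is smooth, uniformly convex in $v$ and of quadratic growth. By Tonelli's theory, minimizers for $D$ exist and are classical solutions of the Euler--Lagrange equation.

\subsection{Properties of the minimal action}

\begin{lemma}\label{L:D}
\begin{enumerate}
\item[(i)] Every minimizer $\psi$ for $D(t;x,y)$ satisfies $\max|\dot\psi|\le C(1+\min|\dot\psi|)$.
\item[(ii)] Wherever $D$ is differentiable in $(t,y)$, we have $\partial_tD+v\cdot\nabla_yD\le\tilde G(y,v)$ for all $v$.
\item[(iii)] With $\nu=1+|y-x|/t$, we have for all $z$
\[
D(t;x,y+z)+D(t;x,y-z)-2D(t;x,y)\le C(t^{-1}+\Lambda\nu)|z|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The energy $\frac12\langle\dot\psi,\tilde A^{-1}(\psi)\dot\psi\rangle-\frac12\langle\tilde B,\tilde A^{-1}\tilde B\rangle(\psi)$ is constant along $\psi$, which gives (i). For (ii), prolong a minimizer by a short segment with velocity $v$.

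For (iii), note that $\min|\dot\psi|^2\le C(1+D(t;x,y)/t)\le C\nu^2$. So $\max|\dot\psi|\le C\nu$ by (i). Let $s=\min\{t,1/(\Lambda\nu)\}$, and let $\chi$ vanish on $[0,t-s]$ and increase linearly to $1$ on $[t-s,t]$. Use $\psi\pm\chi z$ as competitors and add the two instances of \eqref{taylor}. The first order terms cancel. The remainder is at most $C(s^{-1}+\Lambda^2\nu^2s)|z|^2\le C(t^{-1}+\Lambda\nu)|z|^2$.
\end{proof}

Let $n$ be a positive integer such that $\tau\doteq1/n\ge\e$, and put $t_k=k\tau$.

\begin{lemma}\label{L:ito}
Let $0\le k<n$, and let $\xi$ be a square integrable random vector that is measurable with respect to the past at time $t_k$. Then
\[
\E D(2\tau;\xi,X_{t_{k+1}})\le\E D(\tau;\xi,X_{t_k})+\E\int_{t_k}^{t_{k+1}}\Big[\tilde G(X_t,v_t)+C\Big(\frac\e\tau+\eta+\eta\frac{|X_t-\xi|}\tau\Big)\Big]dt .
\]
\end{lemma}

\begin{proof}
Let $D_\theta(s;x,y)$ be the mollification of $D$ in $(s,y)$ at a scale $\theta<\tau/2$. For $s\in[\tau,2\tau]$, Lemma \ref{L:D} and \eqref{GG} give
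\begin{align*}
\partial_sD_\theta+v\cdot\nabla_yD_\theta&\le\tilde G(y,v)+C\Lambda\theta(1+|v|^2),\\
\nabla_y^2D_\theta&\le C\big(\tau^{-1}+\Lambda+\Lambda|y-x|/\tau\big)\mathrm{Id}.
\end{align*}
Also $0\le D_\theta\le C(\tau+|y-x|^2/\tau)$, and $|\nabla_yD_\theta|\le C(1+|y-x|/\tau)$ by \eqref{Dlip}.

Apply It\^o's formula to $D_\theta(\tau+t-t_k;\xi,X_t)$ on $[t_k,t_{k+1}]$. The stochastic integral has mean zero, because $\xi$ and $\|X\|$ are square integrable. Since $0\le A\le K\,\mathrm{Id}$ and $\e\Lambda=\eta$, the term $\frac\e2\operatorname{tr}(A\nabla^2_yD_\theta)$ is at most $C(\e/\tau+\eta+\eta|X_t-\xi|/\tau)$. Let $\theta\to0$, using \eqref{apriori} and dominated convergence.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{T:comp}}
Put $\xi_0=x_0$. Given $\xi_k$, let $\xi_{k+1}$ be the lexicographically smallest minimizer of the continuous coercive function
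\[
z\mapsto D(\tau;\xi_k,z)+D(\tau;z,X_{t_{k+1}}).
\]
It is a Borel function of $(\xi_k,X_{t_{k+1}})$. With $J_k\doteq D(\tau;\xi_k,\xi_{k+1})$ we have
\begin{equation}\label{mid}
D(2\tau;\xi_k,X_{t_{k+1}})=J_k+D(\tau;\xi_{k+1},X_{t_{k+1}}).
\end{equation}
Thus $\xi_{k+1}$ is the position at time $\tau$ of a minimizer $\psi^k:[0,2\tau]\to\R^d$ from $\xi_k$ to $X_{t_{k+1}}$. By \eqref{growth} and induction, each $J_k$ is integrable and each $\xi_k$ is square integrable. Let $J=\sum_{k<n}J_k$.

Somewhere in $[0,\tau]$ the speed of $\psi^k$ is at most $C(1+\sqrt{J_k/\tau})$. By Lemma \ref{L:D}(i), a bound of this form holds on all of $[0,2\tau]$. Hence
\begin{equation}\label{near}
\max_{0\le s\le2\tau}|\psi^k_s-X_{t_{k+1}}|\le C(\tau+\sqrt{\tau J_k})\le C(\tau+J_k).
\end{equation}
Take $s=0$, and use \eqref{controlled} and $\sqrt{\e\tau}\le\tau$. For $t\in[t_k,t_{k+1}]$ we obtain
\[
\E|X_t-\xi_k|\le C(\tau+\E J_k)+\E\int_{t_k}^{t_{k+1}}|v_s|\,ds .
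\]
Now apply Lemma \ref{L:ito} with $\xi=\xi_k$ and sum over $k$. The sum telescopes by \eqref{mid}. Using $D(\tau;x_0,x_0)\le C\tau$, \eqref{GG} and \eqref{apriori}, we find
\[
\E J+\E D(\tau;\xi_n,X_1)\le V+C(\tau+\e/\tau+\eta)+C\eta\,\E J .
\]
Since $\eta$ is small and $\E J$ is finite, this gives $\E J\le C$, and then
\begin{equation}\label{key}
\E J+\E D(\tau;\xi_n,X_1)\le V+C(\tau+\e/\tau+\eta).
\end{equation}

Join the first halves of $\psi^0,\dots,\psi^{n-1}$. This gives a path $\psi\in\cH$ with $\psi_{t_k}=\xi_k$ whose $\tilde G$-action is $J$. By \eqref{near} and \eqref{controlled},
\[
\|\psi-X\|\le\Xi\doteq C\sqrt\tau\,\big(1+\sqrt J+\|v\|_2\big)+2\|N\|,\qquad\E\,\Xi\le C\sqrt\tau .
\]
Therefore, almost surely,
\[
\inf(I+h)\le I(\psi)+h(\psi)\le J+C\eta(1+J)+h(X)+K\Xi .
\]
Take expectations of the two outer expressions, and use \eqref{key} and \eqref{repr}. We get
\[
\inf(I+h)\le F+C(\eta+\e/\tau+\sqrt\tau).
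\]
The choice $n=\lfloor\e^{-2/3}\rfloor$ proves the lower bound.

Suppose now that $h$ is a terminal cost. Add the second half of $\psi^{n-1}$ to $\psi$. The new path ends at $X_1$, has duration $1+\tau$, and has $\tilde G$-action $J+D(\tau;\xi_n,X_1)$. Rescale its duration to $1$. Then \eqref{time}, \eqref{GG} and \eqref{key} give $\inf(I+h)\le F+C(\eta+\e/\tau+\tau)$, and we take $n=\lfloor\e^{-1/2}\rfloor$.\qed

\section{Laplace principle upper bound and a nearly optimal control}\label{S:upper}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:comp}]
Fix $\phi\in\cH$ with $\|\dot\phi\|_2\le C$. We give the process the drift
\begin{equation}\label{feedback}
v_t=\dot\phi_t-\Lambda Z_t,\qquad Z_t\doteq X_t-\phi_t .
\end{equation}
To do so, put $w_t=\e^{-1/2}\Sigma^{-1}(X_t)(v_t-B(X_t))$. Then $|w_t|^2$ is at most a constant, which depends on $\e$ and $\Lambda$, times $1+|\dot\phi_t|^2+\|X-x_0\|^2$. Since $\|X-x_0\|$ has Gaussian tails, Novikov's condition holds on each interval of a fine enough partition. The stochastic exponential of $\int w\,dW$ therefore defines a probability measure $\Q$ \cite[Corollary 3.5.14]{KS}. Under $\Q$, equation \eqref{controlled} holds with the drift \eqref{feedback}, so that
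\[
Z_t=\int_0^te^{-\Lambda(t-s)}dN_s=N_t-\Lambda\int_0^te^{-\Lambda(t-s)}N_s\,ds .
\]
Consequently
\[
\E_\Q Z_t=0,\qquad\Lambda^2\,\E_\Q|Z_t|^2\le C\e\Lambda=C\eta,\qquad\E_\Q\|Z\|\le2\E_\Q\|N\|\le C\sqrt\e .
\]
In particular $\E_\Q\|v\|_2^2\le C$, and $\e\mathcal R(\Q|\PP)=\E_\Q\int_0^1G(X_t,v_t)\,dt$.

Apply \eqref{taylor} at $(\phi_t,\dot\phi_t)$ with $z=Z_t$ and $q=-\Lambda Z_t$. The first order terms have deterministic coefficients, so their mean is zero. Thus
\[
\E_\Q\tilde G(X_t,v_t)\le\tilde G(\phi_t,\dot\phi_t)+C\eta(1+|\dot\phi_t|)^2 .
\]
By \eqref{gibbs} and \eqref{GG},
\[
F\le\e\mathcal R(\Q|\PP)+\E_\Q h(X)\le I(\phi)+h(\phi)+C(\eta+\sqrt\e).
\]
Taking the infimum over $\phi$ completes the proof of Theorem \ref{T:comp}.
\end{proof}

\begin{remark}
In the notation of \cite{DS}, the control is $u_t=\Sigma^{-1}(X_t)[\dot\phi_t-\Lambda(X_t-\phi_t)-B(X_t)]$, where $\phi$ nearly minimizes $I+h$. By the two bounds just proved, it is optimal up to the error in Theorem \ref{T:comp}. The path $\phi$ resolves the oscillations of the coefficients, which is why uniqueness of invariant measures plays no role.
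\end{remark}

\section{Regime 3: limit of the action and alternative representation}\label{S:hom}

We return to \eqref{sde} and assume Conditions \ref{C:basic} and \ref{C:medium}. Let $\mu$ be a modulus of continuity for $c$ and $a$, and define
\[
I^\delta(\phi)\doteq\int_0^1\ell(\phi_t,\phi_t/\delta,\dot\phi_t)\,dt .
\]

\subsection{Properties of the local rate function}
Let $D_x^\delta$ be the minimal action for the Lagrangian $(y,v)\mapsto\ell(x,y/\delta,v)$, in which $x$ is frozen. Then $D^\delta_x(t;y,y')=\delta D^1_x(t/\delta;y/\delta,y'/\delta)$. Lemma \ref{L:glue} and \eqref{time} apply uniformly in $x$ and $\delta$. Moreover, with $\beta=(y'-y)/t$,
\begin{equation}\label{Dx}
|D^\delta_x(t;y,y')-D^\delta_{x'}(t;y,y')|\le C\mu(|x-x'|)\,t(1+|\beta|^2).
\end{equation}

\begin{lemma}\label{L:cell}
The limit \eqref{L} exists; under {\rm(E)} it exists almost surely and is deterministic. Put
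\[
e_\delta(x,t,y,y')\doteq|D_x^\delta(t;y,y')-tL(x,\beta)|,\qquad\beta=(y'-y)/t .
\]
Under {\rm(P)},
\begin{equation}\label{cell}
e_\delta(x,t,y,y')\le C\big(\delta(1+|\beta|)+\delta^2/t\big).
\end{equation}
Under {\rm(E)}, almost surely, $e_\delta\to0$ locally uniformly on $\R^d\times(0,\infty)\times\R^{2d}$.
\end{lemma}

\begin{proof}
Fix $x$ and $\beta$, and let $M(T)=D_x^1(T;0,T\beta)$.

\emph{Case} (P). Put $E(T)=1+|\beta|+1/T$. Periodicity and \eqref{Dlip} give
\begin{equation}\label{shift}
|D^1_x(T;y,y+T\beta)-M(T)|\le CE(T)\qquad\text{for all }y.
\end{equation}
Hence $M(T'+T)\le M(T')+M(T)+CE(T)$, and $M(T)/T$ converges by Fekete's lemma.

For a reverse inequality we use the Hobby--Rice theorem \cite{HR}. Given $m$ integrable functions on an interval, it provides a union of at most $m+1$ subintervals that carries half of the integral of each function. Apply it on $[0,2T]$ to the $d+2$ functions $1$, $\dot Y$ and $\ell(x,Y,\dot Y)$, where $Y$ is a minimizer for $M(2T)$. We obtain at most $d+3$ arcs with total duration $T$, total displacement $T\beta$ and total action $M(2T)/2$.

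Translate each arc by an integer vector, so that it starts within $\sqrt d$ of the sum of the displacements of the preceding arcs. This does not change its action. Segments of total length at most $2(d+3)\sqrt d$ now join the arcs into a curve from $0$ to $T\beta$. Lemma \ref{L:glue} gives $M(T)\le M(2T)/2+CE(T)$. Together with subadditivity, this yields
\[
\Big|\frac{M(2T)}{2T}-\frac{M(T)}T\Big|\le\frac{CE(T)}T .
\]
Summing over $T,2T,4T,\dots$ gives $|M(T)-TL(x,\beta)|\le CE(T)$. Now \eqref{shift} and scaling give \eqref{cell}.

\emph{Case} (E). We have $M(T'+T,\zeta)\le M(T',\zeta)+M(T,\vartheta_{T'\beta}\zeta)$ and $0\le M(T)\le CT(1+|\beta|^2)$. By Kingman's theorem, $M(T)/T$ converges almost surely along the integers. By the same two inequalities it converges along the reals. The limit is invariant under every $\vartheta_y$ by \eqref{Dlip}, so it is a constant $L(x,\beta)$.

For each integer $j\ge2$ choose $T_j$ so that the event
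\[
\Gamma_j=\{|M(T)/T-L(x,\beta)|\le1/j\text{ for all }T\ge T_j\}
\]
has probability greater than $1-j^{-d}$. By Wiener's ergodic theorem the following holds almost surely, for all $j$ and $R$ and all sufficiently small $\delta$. The points $z$ with $\vartheta_{z/\delta}\zeta\notin\Gamma_j$ occupy a fraction less than $j^{-d}$ of the ball $\{|z|\le2R\}$. Every $y$ with $|y|\le R$ is then within $2R/j$ of a point $z$ with $\vartheta_{z/\delta}\zeta\in\Gamma_j$. For this $z$ and $t\ge\delta T_j$,
\[
|D_x^\delta(t;z,z+t\beta)-tL(x,\beta)|\le t/j .
\]
Use \eqref{Dlip}, and let $\delta\to0$ and then $j\to\infty$. We obtain $D^\delta_x(t;y,y+t\beta)\to tL(x,\beta)$ for all $t$ and $y$.

Almost surely this holds for all rational $(x,\beta)$ at once. By \eqref{time}, \eqref{Dlip} and \eqref{Dx}, the functions $D_x^\delta(t;y,y')$ are locally equicontinuous in $(x,t,y,y')$. The convergence therefore extends to all $(x,\beta)$ and is locally uniform.
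\end{proof}

Under (E) we fix from now on an environment for which the lemma holds. Concatenating two paths and letting $\delta\to0$ shows that $L(x,\cdot)$ is convex. The function $L$ inherits the bounds \eqref{growth}, and \eqref{Dx} gives
\[
|L(x,\beta)-L(x',\beta)|\le C\mu(|x-x'|)(1+|\beta|^2).
\]
In particular $L$ is continuous. By Tonelli's lower semicontinuity theorem and the Arzel\`a--Ascoli theorem, $S$ has compact level sets.

\subsection{Convergence of the action functionals}

\begin{lemma}\label{L:gamma}
For each $R<\infty$ there are numbers $\rho_\delta$, tending to zero with $\delta$, with the following property. If $\phi\in\cH$ and $\|\dot\phi\|_2\le R$, then there are $\psi,\chi\in\cH$ within distance $\rho_\delta$ of $\phi$ such that
\[
S(\psi)\le I^\delta(\phi)+\rho_\delta,\qquad I^\delta(\chi)\le S(\phi)+\rho_\delta .
\]
Under {\rm(P)} and Condition \ref{C:alpha} one can take $\rho_\delta=C_R\sqrt\delta$ for $\delta\le1$, where $C_R$ depends only on $d$, $K$ and $R$.
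\end{lemma}

\begin{proof}
Given $n\ge1$, divide $[0,1]$ into $n$ intervals $[s_k,s_{k+1}]$ over which $1+|\dot\phi|$ has the same integral $q$. Then $1/n\le q\le(1+R)/n$. Put $\Delta_k=s_{k+1}-s_k$, $x_k=\phi_{s_k}$ and $\beta_k=(x_{k+1}-x_k)/\Delta_k$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{part}
1+|\beta_k|\le\frac q{\Delta_k},\qquad\sum_k\frac{q^2}{\Delta_k}\le\int_0^1(1+|\dot\phi|)^2dt\le C_R .
\end{equation}

On the $k$th interval let $\psi$ be the straight path from $x_k$ to $x_{k+1}$, and let $\chi$ be a minimizer for $D^\delta_{x_k}(\Delta_k;x_k,x_{k+1})$. For both paths the integral of the squared speed over this interval is at most $C\Delta_k(1+|\beta_k|)^2\le Cq^2/\Delta_k$. So both stay within $Cq$ of $x_k$, as does $\phi$, and $\|\dot\psi\|_2,\|\dot\chi\|_2\le C_R$. Freezing the slow variable at $x_k$ on the $k$th interval therefore changes each of $S(\phi)$, $S(\psi)$, $I^\delta(\phi)$ and $I^\delta(\chi)$ by at most $C_R\,\mu(C_R/n)$.

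The definition of $D^\delta_{x_k}$ and Jensen's inequality give
\[
D^\delta_{x_k}(\Delta_k;x_k,x_{k+1})\le\int_{s_k}^{s_{k+1}}\ell(x_k,\phi/\delta,\dot\phi)\,dt,\qquad
\Delta_kL(x_k,\beta_k)\le\int_{s_k}^{s_{k+1}}L(x_k,\dot\phi)\,dt .
\]
Hence all the required inequalities hold with $\rho_\delta$ replaced by
\[
\frac{C_R}n+C_R\,\mu\Big(\frac{C_R}n\Big)+\sum_ke_\delta(x_k,\Delta_k,x_k,x_{k+1}).
\]
By \eqref{part}, $\Delta_k\ge1/(C_Rn^2)$. For fixed $n$ the sum thus tends to zero uniformly in $\phi$, by Lemma \ref{L:cell}. Letting $n$ grow slowly enough as $\delta\to0$ proves the first assertion.

Under (P), \eqref{cell} and \eqref{part} bound the sum by $C(\delta q+\delta^2)\sum_k\Delta_k^{-1}\le C_R(\delta n+\delta^2n^2)$. Only the modulus in the slow variable was used above, so under Condition \ref{C:alpha} we may take $\mu(s)=Ks$. Choose $n=\lceil\delta^{-1/2}\rceil$.
\end{proof}

\subsection{Identification of the rate function}

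\begin{lemma}\label{L:ident}
Under {\rm(P)}, $S=S^3$.
\end{lemma}

\begin{proof}
Suppose that $S(\phi)<\infty$. Lemma \ref{L:gamma} gives $\chi^\delta\to\phi$ with $\limsup I^\delta(\chi^\delta)\le S(\phi)$. Define $z^\delta$ by $\dot\chi^\delta=\lambda(\chi^\delta,\chi^\delta/\delta,z^\delta)$. Let $\mathrm P^\delta$ be the image of Lebesgue measure under $t\mapsto(z^\delta_t,\chi^\delta_t/\delta\bmod1,t)$. Then $\frac12\int|z|^2d\mathrm P^\delta=I^\delta(\chi^\delta)$. So the measures are tight, $|z|$ is uniformly integrable, and any limit point $\mathrm P$ satisfies $\frac12\int|z|^2d\mathrm P\le S(\phi)$. For $f\in C^1(\T^d)$,
\begin{align*}
\int_{\{s\le t\}}\lambda(\chi^\delta_s,y,z)\,d\mathrm P^\delta&=\chi^\delta_t-x_0,\\
\int_{\{s\le t\}}\lambda(\chi^\delta_s,y,z)\cdot\nabla f(y)\,d\mathrm P^\delta&=\delta\big[f(\chi^\delta_t/\delta)-f(x_0/\delta)\big].
\end{align*}
Passing to the limit shows that $(\phi,\mathrm P)$ is viable. Hence $S^3\le S$.

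Conversely, let $(\phi,\mathrm P)$ be viable and write $\mathrm P=\mathrm P_t(dz\,dy)\,dt$. Then $\phi\in\cH$. Since $C^1(\T^d)$ is separable, the following holds for almost every $t$, with $x=\phi_t$ and $\beta=\dot\phi_t$. The measure $\mathrm P_t$ has a finite second moment, and
\begin{equation}\label{closed}
\int\lambda(x,y,z)\,d\mathrm P_t=\beta,\qquad\int\lambda(x,y,z)\cdot\nabla f(y)\,d\mathrm P_t=0\quad\text{for all }f\in C^1(\T^d).
\end{equation}
It suffices to show that $L(x,\beta)\le\frac12\int|z|^2d\mathrm P_t$ for such $t$.

Let $p$ be a subgradient of $L(x,\cdot)$ at $\beta$, and put $H=p\cdot\beta-L(x,\beta)$. Then $L(x,\beta')-p\cdot\beta'+H\ge0$ for all $\beta'$. Define
\[
U(y)\doteq\inf_{T>0,\ \beta'\in\R^d}\big[D^1_x(T;y-T\beta',y)-Tp\cdot\beta'+TH\big].
\]
By \eqref{growth}, the bracket is nonnegative when $|\beta'|$ is large, and bounded below when $T\le1$. In the remaining range it is bounded below by \eqref{cell}. So $U$ is finite, and it is periodic. Prolonging paths by segments gives
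\[
U(y+sv)-U(y)\le\int_0^s\big[\ell(x,y+s'v,v)-p\cdot v+H\big]ds',\qquad s>0,\ v\in\R^d .
\]
Thus $U$ is Lipschitz, and its mollification $U_\theta$ at scale $\theta$ satisfies
\[
v\cdot\nabla U_\theta(y)\le\ell(x,y,v)-p\cdot v+H+C\mu(\theta)(1+|v|^2).
\]
Substitute $v=\lambda(x,y,z)$, for which $\ell(x,y,v)=|z|^2/2$. Integrate against $\mathrm P_t$, use \eqref{closed}, and let $\theta\to0$. We get $0\le\frac12\int|z|^2d\mathrm P_t-p\cdot\beta+H$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{T:ldp} and \ref{T:rate}}
Let $\e\le\delta\le1$ and let $h$ be Lipschitz. In the proof of Theorem \ref{T:ldp} we enlarge $K$ if necessary, so that $h$ is $K$-Lipschitz. Apply Theorem \ref{T:comp} with
\[
B(x)=\gamma b(x,x/\delta)+c(x,x/\delta),\qquad\Sigma(x)=\sigma(x,x/\delta).
\]
The term $\gamma b$ contributes at most $4K\gamma$ to $\omega(r)$, and $|\inf(I+h)-\inf(I^\delta+h)|\le C\gamma$. The infima of $I^\delta+h$ and $S+h$ may be restricted to $\|\dot\phi\|_2\le C$, so Lemma \ref{L:gamma} gives
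\begin{equation}\label{det}
|\inf(I^\delta+h)-\inf(S+h)|\le C\rho_\delta .
\end{equation}

For Theorem \ref{T:ldp} take $r=\delta\sqrt\gamma$. Then $\omega(r)+\e^2/r^2\le C(\gamma+\mu(2\sqrt\gamma))\to0$, and so $F^\e(h)\to\inf(S+h)$. Since $S$ has compact level sets, this convergence for all bounded Lipschitz $h$ implies the Laplace principle \cite[Corollary 1.2.5 and Theorem 1.2.1]{DE}. Lemma \ref{L:ident} completes the proof.

For Theorem \ref{T:rate} take $r=\delta\gamma^{2/(2+\alpha)}$, so that $(r/\delta)^\alpha=\e^2/r^2=\gamma^\kappa$. Condition \ref{C:alpha} gives $\omega(r)\le C(\gamma+r+\gamma^\kappa)$. Since $\gamma\le\gamma^\kappa$ and $r\le\delta$,
\begin{equation}\label{pre}
|F^\e(h)-\inf(I^\delta+h)|\le C\big(\gamma^\kappa+\delta+(\gamma\delta)^{1/3}\big).
\end{equation}
The term $\delta$ is absent if $c$ and $\sigma$ do not depend on $x$. For terminal costs, $(\gamma\delta)^{1/3}$ can be replaced by $(\gamma\delta)^{1/2}$. Young's inequality gives $(\gamma\delta)^{1/3}\le\gamma+\delta^{1/2}$. The first assertion now follows from \eqref{det}, \eqref{pre} and $\rho_\delta\le C\sqrt\delta$.

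Finally, let $c$ and $\sigma$ be independent of $x$, and let $h(\phi)=g(\phi_1)$. Dropping $x$ from the notation,
\[
\inf(I^\delta+h)=\inf_y\,[D^\delta(1;x_0,y)+g(y)],\qquad\inf(S+h)=\inf_y\,[L(y-x_0)+g(y)].
\]
Both infima may be restricted to $|y-x_0|\le C$, so by \eqref{cell} they differ by at most $C\delta$. Since $(\gamma\delta)^{1/2}\le\gamma+\delta$, the second assertion follows.\qed

\section{Examples: optimality of the error bounds}\label{S:ex}

In this section we prove Theorem \ref{T:sharp}. Throughout, $b=0$, $\sigma=\mathrm{Id}$, $x_0=0$ and $0<\e\le\delta\le1$. Superscripts in parentheses denote coordinates, and $c_0>0$ is a small constant that may change from line to line.

\subsection{A shear flow}
Let $d=2$ and
\[
c(y)=(0,f(y_1)),\qquad f(s)=|\cos\pi s|^\alpha,\qquad h(\phi)=\phi^{(2)}_1 .
\]
Condition \ref{C:alpha} holds. The path $(0,-t)$ forms a viable pair with the measure under which $z=(0,-1)$, $y_1=1/2$ and $y_2$ is uniform. Hence $\inf(S^3+h)\le-1/2$. Integrating out $W^{(2)}$ gives
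\[
F^\e(h)=-\frac12+\Phi,\qquad\Phi\doteq-\e\ln\E\exp\Big\{-\frac1\e\int_0^1f\big(\sqrt\e\,W^{(1)}_t/\delta\big)dt\Big\}.
\]
The second assertion of Theorem \ref{T:sharp} will thus follow from
\begin{equation}\label{exA}
\Phi\ge c_0(\gamma^\kappa+\delta).
\end{equation}

Let $\rho=\gamma^{2/(2+\alpha)}\le1$ and $s=\rho^2\delta^2/\e=\e\gamma^{-\kappa}\le1$. Use the Markov property at the multiples of $s$, and Brownian scaling. Since $s/\e=\rho^{-\alpha}$, the expectation in $\Phi$ is at most $q^{\lfloor1/s\rfloor}$, where
\[
q\doteq\sup_{y\in\R}\E\exp\Big\{-\rho^{-\alpha}\int_0^1f\big(y+\rho W^{(1)}_t\big)dt\Big\}.
\]
For at least half of the times $t\in[0,1]$, the point $y+\rho t/2$ is at distance at least $\rho/8$ from $\frac12+\Z$. Also $f\ge(2\operatorname{dist}(\cdot,\frac12+\Z))^\alpha$. On the event $\{\sup_{t\le1}|W_t^{(1)}-t/2|\le1/16\}$, which has positive probability, we therefore have
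\[
\rho^{-\alpha}\int_0^1f\big(y+\rho W^{(1)}_t\big)dt\ge8^{-\alpha}/2\ge1/128 .
\]
So $q$ is at most an absolute constant smaller than $1$. Since $\lfloor1/s\rfloor\ge1/(2s)$, we get $\Phi\ge c_0\e/s=c_0\gamma^\kappa$.

Next, $\frac12(v-f)^2+v\ge f-\frac12$ for all real $v$. Hence
\[
I^\delta(\phi)+h(\phi)\ge-\frac12+\int_0^1\Big[\frac12|\dot\phi^{(1)}|^2+f(\phi^{(1)}/\delta)\Big]dt .
\]
As long as $|\phi^{(1)}|\le\delta/4$ we have $f\ge1/2$, so the integrand is at least $\max\{1/2,|\dot\phi^{(1)}|\}$. Whether or not $|\phi^{(1)}|$ reaches $\delta/4$, the integral is at least $\delta/4$. The version of \eqref{pre} for terminal costs and no slow variable gives
\[
\Phi\ge\delta/4-C\big(\gamma^\kappa+(\gamma\delta)^{1/2}\big)\ge\delta/8-C\gamma^\kappa .
\]
Together with $\Phi\ge c_0\gamma^\kappa$, this proves \eqref{exA}.

\subsection{Two opposite channels}
Let $d=2$ and
\[
c(y)=(\sin2\pi y_1,\ \cos2\pi y_1),\qquad h(\phi)=\int_0^1\min\{|\phi^{(2)}_t|,1\}\,dt .
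\]
The lines $y_1=0$ and $y_1=1/2$ are invariant under the flow of $c$ and carry opposite velocities. The zero path forms a viable pair with the measure under which $z=0$ and $y$ is uniform on these two lines. So $\inf(S^3+h)=0$.

For $\delta>0$, a path that follows the flow must change lines often to keep $h$ small, and each round trip has a cost of order $\delta$. We show that, for some $\delta_0>0$,
\begin{equation}\label{exB}
\inf(I^\delta+h)\ge c_0\sqrt\delta\qquad\text{for }\delta\le\delta_0 .
\end{equation}
Let $\phi\in\cH$ and $m=I^\delta(\phi)+h(\phi)$. Put $u=\dot\phi-c(\phi/\delta)$ and $\theta=2\pi\phi^{(1)}/\delta$. Then $\|u\|_2^2\le2m$ and
\[
\frac d{dt}\cos\theta=-\frac{2\pi}\delta\sin\theta\,(\sin\theta+u^{(1)}).
\]
Integrating this identity and using Young's inequality, we get in turn
\[
\int_0^1\sin^2\theta\,dt\le\delta+2m,\qquad\int_0^1\Big|\frac d{dt}\cos\theta\Big|dt\le\frac{C(\delta+m)}\delta .
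\]
Let $g$ be $\phi^{(2)}$ truncated to $[-\sqrt\delta,\sqrt\delta]$, and let $O=\{t:|\phi_t^{(2)}|<\sqrt\delta\}$. Then $O$ has measure at least $1-m/\sqrt\delta$, and $\dot g=1_O(\cos\theta+u^{(2)})$ almost everywhere. This gives the first inequality below, and integration by parts gives the second:
\[
1-\frac m{\sqrt\delta}-(\delta+2m)-\sqrt{2m}\le\int_0^1\dot g\cos\theta\,dt\le\sqrt\delta\Big(1+\frac{C(\delta+m)}\delta\Big).
\]
So $1\le C(m/\sqrt\delta+\sqrt m+\sqrt\delta)$, which proves \eqref{exB}.

Write $\Psi=F^\e(h)$ for this example. Since $h\ge0$, we always have $\Psi\ge0$. The drift is smooth and independent of $x$. So \eqref{exB}, \eqref{pre} with $\alpha=2$, and Young's inequality give
\begin{equation}\label{exB2}
\Psi\ge c_0\sqrt\delta-C\gamma\qquad\text{for }\delta\le\delta_0 .
\end{equation}
Thus each of the exponents $\kappa$ and $1/2$ in Theorem \ref{T:rate} is already optimal in dimension $2$.

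\subsection{The product system}
Run the two examples independently in $\R^4$, and let $h$ be the sum of the two functionals. The product of the two viable pairs, taken at each time, is viable. By independence,
\[
F^\e(h)-\inf(S^3+h)\ge\Phi+\Psi .
\]
For $\delta\le\delta_0$, use $\Psi\ge0$ and add a sufficiently small multiple of \eqref{exB2} to \eqref{exA}. Since $\gamma\le\gamma^\kappa$, this gives $\Phi+\Psi\ge c_0(\gamma^\kappa+\sqrt\delta)$. For $\delta>\delta_0$ the same bound follows from \eqref{exA} and $\Psi\ge0$. The proof of Theorem \ref{T:sharp} is complete.\qed

\begin{remark}\label{R:HJ}
When the coefficients depend on $x$, the term $\delta^{1/2}$ is needed even for terminal costs. Add a fifth coordinate with drift $\min\{|x^{(4)}|,1\}$, and take $h(\phi)=\phi_1^{(2)}+\phi_1^{(5)}$. Extend the viable pair by $z_5=-1$ and a uniform $y_5$. Both $F^\e(h)$ and the total cost of the pair decrease by $1/2$, so the lower bound is unchanged.

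Also, the left side of \eqref{exB} is the value at $(x,t)=(0,1)$ of the solution of $\partial_tu+H(x,x/\delta,\nabla u)=0$ with zero initial data, where
\[
H(x,y,p)=\tfrac12|p|^2-c(y)\cdot p-\min\{|x^{(2)}|,1\}.
\]
The homogenized solution vanishes at that point. The rate $\delta^{1/2}$ of \cite{HJ} is therefore attained at a fixed time by a uniformly convex Hamiltonian.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BCG} M. Bardi, A. Cesaroni and D. Ghilli, Large deviations for some fast stochastic volatility models by viscosity methods, arXiv:1405.3206.
\bibitem{BZ} A. Budhiraja and P. Zoubouloglou, Large deviations for small noise diffusions over long time, \emph{Trans. Amer. Math. Soc. Ser. B} 11 (2024).
\bibitem{Bu} D. Burago, Periodic metrics, \emph{Adv. Soviet Math.} 9 (1992).
\bibitem{CCM} F. Camilli, A. Cesaroni and C. Marchi, Homogenization and vanishing viscosity in fully nonlinear elliptic equations: rate of convergence estimates, \emph{Adv. Nonlinear Stud.} 11 (2011).
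\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.
\bibitem{CD} L.-P. Chaintron and S. Daudin, Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations, arXiv:2506.13255.
\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.
\bibitem{DS} P. Dupuis and K. Spiliopoulos, Large deviations for multiscale diffusions via weak convergence methods, \emph{Stochastic Process. Appl.} 122 (2012); arXiv:1011.5933.
\bibitem{FaS} A. Fathi and A. Siconolfi, Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation, \emph{Invent. Math.} 155 (2004).
\bibitem{FK} J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic Processes}, Amer. Math. Soc., 2006.
\bibitem{FS} M. I. Freidlin and R. B. Sowers, A comparison of homogenization and large deviations, with applications to wavefront propagation, \emph{Stochastic Process. Appl.} 82 (1999), 23--52.
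\bibitem{HJ} Y. Han and J. Jang, Rate of convergence in periodic homogenization for convex Hamilton--Jacobi equations with multiscales, arXiv:2303.05738.
\bibitem{HR} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation, \emph{Proc. Amer. Math. Soc.} 16 (1965).
\bibitem{HI} K. Horie and H. Ishii, Simultaneous effects of homogenization and vanishing viscosity in fully nonlinear elliptic equations, \emph{Funkcial. Ekvac.} 46 (2003).
\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.
\bibitem{KRV} E. Kosygina, F. Rezakhanlou and S. R. S. Varadhan, Stochastic homogenization of Hamilton--Jacobi--Bellman equations, \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem{Le} C. L\'eonard, Girsanov theory under a finite entropy condition, \emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, Springer, 2012.
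\bibitem{LWZ} G. Liu, Z. Wang and J. Zhang, Convergence rate of periodic homogenization for Hamilton--Jacobi equations with supercritical viscosity, arXiv:2611.20638.
\bibitem{Ma} R. Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, \emph{Nonlinearity} 9 (1996).
\bibitem{RT} F. Rezakhanlou and J. E. Tarver, Homogenization for stochastic Hamilton--Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 151 (2000).
\bibitem{So} P. E. Souganidis, Stochastic homogenization of Hamilton--Jacobi equations and some applications, \emph{Asymptot. Anal.} 20 (1999).
\bibitem{Sp} K. Spiliopoulos, Quenched large deviations for multiscale diffusion processes in random environments, arXiv:1312.1731.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{TY} H. V. Tran and Y. Yu, Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations, arXiv:2112.06896.
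\end{thebibliography}
\end{document}
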